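\documentclass[11pt]{article}
\usepackage{times, amsfonts, amsmath, amssymb, latexsym, setspace}

\def\Ex{{\rm I\!E}}
\def\Pr{{\rm I\!P}}
\def\R{{\bf R}}
\def\eps{\epsilon}
\def\logLRm{{\rm logLR}_m}
\def\logLRmn{{\rm logLR}_{m,n}(\hat{\theta}_n)}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\begin{document}
\setstretch{1.1}

\title{Short proofs of tail bounds for empirically standardized sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Walther showed that the square root of twice the log likelihood ratio statistic in a
one-dimensional exponential family obeys a finite sample sub-Gaussian tail bound, for arguments up to order
$n^{1/6}$, even when the baseline parameter is estimated from the data. This paper gives a short
proof of the full theorem. The proof rests on the observation that signed likelihood ratio statistics are nearly
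additive when two samples are pooled, and it requires no analysis of the maximum likelihood estimator.
It also lowers the leading constant from $4+2e$ to 3, and its range of validity does not depend on how the sample
is split. An example shows that no bound of this form holds for all arguments in every family.
Walther's normal tail bound for Studentized contrasts is given a short proof as well.
\end{abstract}

\section{Introduction}

Scan statistics compare the observations in a window with a baseline that is usually unknown.
Calibrating them requires finite sample tail bounds for sums that are standardized without
population parameters, see e.g. Walther and Perry~(2020) or Davis and Walther~(2026).
Walther~(2022) proves two theorems of this kind. Theorem~1 of that paper concerns Studentized contrasts
of normal observations. Theorem~2, which is much the harder of the two and is the main subject here, concerns the log
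likelihood ratio statistic in an exponential family.

The difficulty in Theorem~2 lies in the bound $(4+2e)\exp(-x^2/2)$ for an estimated baseline.
The proof in Walther~(2022), which appears to be the only one available, introduces an auxiliary statistic
via a second Legendre transform, establishes a finite sample result about the existence and the size of the MLE, and
then compares the two statistics by expanding around a weighted mean of two MLEs.
The proof given here needs none of these steps. It uses a single inequality between a sum and its signed likelihood
ratio statistic, a rotation of the plane, and the Chernoff bound.

Section~\ref{tscores} treats Studentized contrasts and Section~\ref{loglik} the log likelihood ratio statistic.
The two theorems are numbered as in Walther~(2022), and each implies its counterpart there. The results of that paper about
symmetric observations and about the power of the associated scan are not considered. The proofs are in
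Section~\ref{proofs} and use only textbook facts.

\section{A normal tail bound for Studentized contrasts}
\label{tscores}

\begin{Theorem} \label{tThm}
Let $X_1,\ldots,X_n$ be i.i.d. N$(\mu,\sigma^2)$, $n \geq 3$, and let ${\bf b} \in \R^n$ be a unit vector whose
entries sum to zero. Set
$$
V\ :=\ \frac{\sum_{i=1}^n b_iX_i}{\sqrt{\frac{1}{n-1} \sum_{i=1}^n (X_i -\overline{X})^2}}.
$$
Then, with $Z_i$ i.i.d. N$(0,1)$,
$$
V\ \stackrel{d}{=}\ \frac{\sum_{i=1}^{n-1} Z_i}{\sqrt{\sum_{i=1}^{n-1} Z_i^2}}, \qquad
\frac{V^2}{n-1}\ \sim\ {\rm Beta}\Bigl(\frac{1}{2},\frac{n-2}{2}\Bigr),
$$
and $\Pr (V>t)=\Pr(V<-t) \leq \Pr ({\rm N}(0,1) >t)$ for all $t \geq \sqrt{6}$.
\end{Theorem}

(If $n=2$, then $V$ is just a random sign.) Since $\sqrt{6}<2.5$, the theorem covers both ranges given in Walther~(2022), namely
$t\geq 2.5$, $n \geq 10$ and $t \geq 2.75$, $n\geq 6$. The proof follows that paper in comparing the density of $V$ with
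the normal density. One application of Jensen's inequality replaces the two series expansions and the
numerical check of 71 sample sizes that are used there. No novelty is claimed for the range: the results
on Gaussian scale mixtures of Bakirov and Sz\'{e}kely~(2005) give the bound even for $t \geq \sqrt{3}$,
see Theorem~3.1 and Corollary~2 in Sz\'{e}kely~(2006).

\section{Tail bounds for the log likelihood ratio statistic via signed roots}
\label{loglik}

Consider a regular one-dimensional natural exponential family, i.e. densities
$f_{\theta}(y)=\exp(\theta y-A(\theta))\,h(y)$ whose natural parameter space $\Theta \subset \R$ is open.
For $1 \leq m<n$, the statistics for a known baseline $\theta_0$ and for an estimated baseline are
\begin{align*}
\logLRm(\theta_0) &:= \log \frac{\sup_{\theta} \prod_{i \leq m} f_{\theta}(X_i)}{\prod_{i \leq m} f_{\theta_0}(X_i)},\\
\logLRmn &:= \log \frac{\bigl(\sup_{\theta} \prod_{i \leq m} f_{\theta}(X_i)\bigr)
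\bigl(\sup_{\theta} \prod_{m<i\leq n} f_{\theta}(X_i)\bigr)}{\sup_{\theta} \prod_{i \leq n} f_{\theta}(X_i)}.
\end{align*}
The suprema are over $\Theta$ and need not be attained.

\begin{Theorem} \label{LRThm}
Let $X_1,\ldots,X_n$ be i.i.d. $f_{\theta_0}$, $\theta_0 \in \Theta$. There is a constant $C>0$, depending only on the
family and on $\theta_0$, such that for all $1\leq m<n$ and $x>0$:
\begin{itemize}
\item[(a)] $$
\Pr_{\theta_0} \left( \sqrt{2\,\logLRm(\theta_0)}>x \right)\ \leq\ 2\exp\Bigl(-\frac{x^2}{2}\Bigr)
$$
\item[(b)] $$
\Pr_{\theta_0} \left( \sqrt{2\,\logLRmn}>x \right)\ \leq\
\begin{cases}
(4+2x^2)\exp\bigl(-\frac{x^2}{2}\bigr)\\[2pt]
3\exp\bigl(-\frac{x^2}{2}\bigr) \qquad \mbox{if } x \leq (nC)^{1/6}.
\end{cases}
$$
\end{itemize}
\end{Theorem}

Part (a) is a form of the Chernoff bound that has been derived several times, see Theorem~2.1 in Polzehl and
Spokoiny~(2006), Rivera and Walther~(2013) for the binomial case, and Corollary~3.1 in Chardon et al.~(2026).
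The short step from (a) to the first bound in (b) is taken from Walther~(2022). Both arguments are included for completeness.

What is new is the proof of the second bound in (b). Walther~(2022) obtains this bound with $4+2e$ in place of 3,
and the constant $C$ produced by that proof is proportional to $\frac{m}{n}(1-\frac{m}{n})$. So for a window of fixed length
the range of $x$ obtained there stays bounded as $n$ grows, whereas here it is of order $n^{1/6}$ for every $m$.
No attempt is made to optimize the numerical value of $C$.

The idea is as follows. Let $U_1$, $U_2$ and $W$ be the signed likelihood ratio statistics at $\theta_0$,
in the sense of Barndorff-Nielsen~(1986), for the first $m$, the last $n-m$, and all $n$ observations.
Then $2\,\logLRmn=U_1^2+U_2^2-W^2$. Write $p:=\sqrt{m/n}$ and $q:=\sqrt{1-m/n}$. For normal
observations $W=pU_1+qU_2$, so the statistic collapses to the single square $(qU_1-pU_2)^2$. This is the classical
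computation behind the theorem of Wilks~(1938). The point here is that in every regular family $W=pU_1+qU_2$ holds up to
an error of order $(U_1^2+U_2^2)/\sqrt{n}$, for almost all samples and for all $m$.
In particular, it does not matter whether any MLE exists.

Walther~(2022) asks whether the bound in (a), or a smaller one, also holds in (b). For unrestricted $x$ and general families
the answer is negative, and the factor of order $x^2$ in the first bound of (b) is needed:

\begin{Proposition} \label{lower}
Let $f_{\theta}(y) \propto e^{\theta y}\,1(0<y<1)$ and $\theta_0=0$, so the $X_i$ are uniform on $(0,1)$.
For every $n \geq 2$ there is $c_n>0$ such that for all $1\leq m<n$ and $x>0$:
$$
\Pr_{\theta_0} \left( \sqrt{2\,\logLRmn}>x \right)\ \geq\ c_n \Bigl(1+\frac{x^2}{2}\Bigr)\exp\Bigl(-\frac{x^2}{2}\Bigr).
$$
\end{Proposition}

The proposition is not used in the proof of Theorem~\ref{LRThm}. It is informative only far out in the tail, and it
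does not address the question for moderate $x$ or for other families such as the Bernoulli family.

\section{Proofs}
\label{proofs}

\subsection{Proof of Theorem~\ref{tThm}}

Set $d:=n-1$. The vector ${\bf Z}$ with entries $(X_i-\overline{X})/\sigma$ is standard normal in the $d$-dimensional
space of vectors whose entries sum to zero. This space contains ${\bf b}$, and
$V=\sqrt{d}\,\langle {\bf b},{\bf Z}\rangle/\|{\bf Z}\|$. The two distributional claims follow by choosing an orthonormal
basis in which ${\bf b}$ has coordinates $(1,\ldots,1)/\sqrt{d}$ or $(1,0,\ldots,0)$, respectively.
Thus $V$ is symmetric and has density
$$
f_V(t)\ =\ \gamma_d \Bigl(1-\frac{t^2}{d}\Bigr)^{\frac{d-3}{2}}\,1(t^2<d), \qquad
\gamma_d:=\frac{\Gamma(\frac{d}{2})}{\sqrt{\pi d}\ \Gamma(\frac{d-1}{2})}.
$$
Log-convexity of $\Gamma$ gives $\Gamma(\frac{d}{2})^2 \leq \Gamma(\frac{d-1}{2})\Gamma(\frac{d+1}{2})
=\frac{d-1}{2}\,\Gamma(\frac{d-1}{2})^2$, so $\gamma_d \leq 1/\sqrt{2\pi}$. If $6 \leq t^2<d$, then by Jensen's inequality
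$$
-\log \Bigl(1-\frac{t^2}{d}\Bigr)\ =\ \int_{d-t^2}^d \frac{du}{u}\ \geq\ \frac{t^2}{d-t^2/2}\ \geq\ \frac{t^2}{d-3}.
$$
Hence $f_V(t) \leq \exp(-t^2/2)/\sqrt{2\pi}$ for all $t \geq \sqrt{6}$, and the tail bound follows by integrating.
\hfill $\Box$

\subsection{Proof of Theorem~\ref{LRThm}}

If $X_1$ is degenerate, then both statistics vanish. Otherwise an affine change of the observations and of the parameter,
which does not affect likelihood ratios, reduces the problem to the case $\theta_0=0$, $\Ex X_1=0$, ${\rm Var}\,X_1=1$ and
$A(\theta)=\log \Ex \exp(\theta X_1)$. Then $A$ is smooth, convex and nonnegative on $\Theta$, with $A(0)=A'(0)=0$ and $A''(0)=1$.
Define
$$
A^*(a)\ :=\ \sup_{\theta \in \Theta}\bigl(\theta a-A(\theta)\bigr), \qquad \psi(a)\ :=\ {\rm sgn}(a)\sqrt{2A^*(a)}.
$$
The function $A^*$ is convex and nonnegative with $A^*(0)=0$.

\begin{Lemma} \label{lem}
There is $K>0$ such that $A(\theta) \leq \theta^2/2+K|\theta|^3$ for $|\theta| \leq 1/K$, and
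\begin{equation} \label{key}
|a-\psi(a)|\ \leq\ K \psi(a)^2 \qquad \mbox{whenever } A^*(a)<\infty.
\end{equation}
\end{Lemma}

\noindent {\bf Proof of Lemma~\ref{lem}:} The first claim holds for all large $K$ by Taylor's theorem.
If $a=A'(\theta)$, then $A^*(a)=\theta A'(\theta)-A(\theta)=\theta^2/2+O(|\theta|^3)$ as $\theta \to 0$, so both
$a$ and $\psi(a)$ equal $\theta+O(\theta^2)$. This gives (\ref{key}) on an interval $[-\delta,\delta]$ with
$\psi(\pm\delta)\neq 0$. For $|a| \geq \delta$, convexity of $A^*$ gives $\psi(a)^2 \geq c|a| \geq c\delta$ for some $c>0$,
so both $|a|$ and $|\psi(a)|$ are bounded by a multiple of $\psi(a)^2$. \hfill $\Box$
\medskip

Write $k:=n-m$, $S_1:=\sum_{i\leq m}X_i$, $S_2:=\sum_{i>m}X_i$, and
$$
U_1:=\sqrt{m}\,\psi\Bigl(\frac{S_1}{m}\Bigr), \quad U_2:=\sqrt{k}\,\psi\Bigl(\frac{S_2}{k}\Bigr), \quad
W:=\sqrt{n}\,\psi\Bigl(\frac{S_1+S_2}{n}\Bigr), \quad R:=\sqrt{U_1^2+U_2^2}.
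$$
By the definition of the two statistics,
$$
2\,\logLRm(\theta_0)\ =\ U_1^2 \qquad \mbox{and} \qquad L\ :=\ 2\,\logLRmn\ =\ R^2-W^2\ \geq\ 0.
$$

As for (a), let $u>0$. Since $A \geq 0$, the event $\{U_1>u\}$ is the union over positive $\theta \in \Theta$ of the events
$\{\theta S_1-mA(\theta)>u^2/2\}$. Each of these has probability at most $\exp(-u^2/2)$ by Markov's inequality.
Each has the form $\{S_1>s\}$, so their union is the limit of an increasing sequence of them. The same argument applies
to $-U_1$ and to $\pm U_2$, hence
\begin{equation} \label{one}
\Pr(\pm U_j>u)\ \leq\ \exp(-u^2/2), \qquad j=1,2.
\end{equation}
This proves (a). It also shows that $U_1$, $U_2$ and therefore $W$ are finite almost surely.

As for the first bound in (b), $R^2$ equals one of the four sums $(U_1^{\pm})^2+(U_2^{\pm})^2$ of squared positive or negative parts.
In each sum the two terms are independent, and by (\ref{one}) each is stochastically smaller than a $\chi^2_2$ variable. Therefore
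\begin{equation} \label{two}
\Pr(L>x^2)\ \leq\ \Pr(R>x)\ \leq\ 4\,\Pr(\chi_4^2>x^2)\ =\ (4+2x^2)\exp(-x^2/2).
\end{equation}

As for the second bound, take $C:=(400K)^{-2}$, so that the condition on $x$ reads
$\eps:=Kx^3/\sqrt{n} \leq 1/400$. One may assume $x^2 \geq 2\log 3$, as the bound is trivial otherwise, and
$m \leq k$ by symmetry. Recall $p=\sqrt{m/n}$ and $q=\sqrt{k/n}$, so $p/\sqrt{k} \leq 1/\sqrt{n}$.
Inequality (\ref{key}) gives
\begin{equation} \label{three}
|S_1-\sqrt{m}\,U_1| \leq KU_1^2, \qquad |S_2-\sqrt{k}\,U_2| \leq KU_2^2, \qquad |S_1+S_2-\sqrt{n}\,W| \leq KW^2 \leq KR^2.
\end{equation}
Rotate $(U_1,U_2)$ to $Z:=pU_1+qU_2$ and $D:=qU_1-pU_2$, so $Z^2+D^2=R^2$. By (\ref{three}) and the triangle inequality,
$|Z-W| \leq 2KR^2/\sqrt{n}$. Hence
\begin{equation} \label{square}
L\ =\ D^2+Z^2-W^2\ \leq\ D^2+2Z(Z-W)\ \leq\ D^2+\frac{4KR^3}{\sqrt{n}}.
\end{equation}
Further, by (\ref{three}) the variable $\widetilde{D}:=qU_1-pS_2/\sqrt{k}$ satisfies $|D-\widetilde{D}| \leq KR^2/\sqrt{n}$.
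So on the event $\{L>x^2,\ R \leq 2x\}$ one obtains from (\ref{square})
\begin{equation} \label{incl}
x|\widetilde{D}|\ \geq\ x|D|-4\eps\ \geq\ \min(x^2,D^2)-4\eps\ >\ x^2-36\eps.
\end{equation}

It remains to bound the tails of $\widetilde{D}$. For $s>0$ and all real $y$ one has
$\Pr(\pm sU_1>y) \leq \exp(-y+s^2/2)$. This is trivial if $y \leq 0$, and otherwise it follows from (\ref{one}) and
$y^2/(2s^2) \geq y-s^2/2$. Applying it with $s=qx$ conditionally on $S_2$, which is independent of $U_1$, gives
$$
\Pr(\pm x\widetilde{D}>y)\ \leq\ \exp\Bigl(-y+\frac{q^2x^2}{2}+kA\Bigl(\mp\frac{px}{\sqrt{k}}\Bigr)\Bigr)
\ \leq\ \exp\Bigl(-y+\frac{x^2}{2}+\eps\Bigr).
$$
The last step uses Lemma~\ref{lem}, which applies because $px/\sqrt{k} \leq x^3/\sqrt{n} \leq 1/K$.
Now take $y=x^2-36\eps$ as in (\ref{incl}), and bound $\Pr(R>2x)$ by (\ref{two}):
$$
\Pr(L>x^2)\ \leq\ \Bigl(2e^{37\eps}+(4+8x^2)e^{-3x^2/2}\Bigr)\exp(-x^2/2).
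$$
The first term in parentheses is at most $2e^{37/400}<2.2$. The second is decreasing for $x^2 \geq 2\log 3$ and is
therefore at most $(4+16\log 3)/27<0.8$. \hfill $\Box$
\medskip

{\sl Remark:} Walther~(2022) notes that the bounds in that paper may be halved for one-sided inference. For (a) this
is (\ref{one}), and for the second bound in (b) it follows from $3<2+e$. For the first bound in (b), suppose $S_1/m \geq S_2/k$.
The pooled mean lies between these two means, so $U_2>0$ implies $U_1>0$ and $W^2 \geq U_2^2$, while $U_1<0$ implies $U_2<0$ and
$W^2 \geq U_1^2$. In all cases $L \leq (U_1^+)^2+(U_2^-)^2$. So only one of the four sums is needed for each side, and the factor
$4+2x^2$ can be replaced by $1+x^2/2$ for one side and by $2+x^2$ for both.

\subsection{Proof of Proposition~\ref{lower}}

Use the notation $A^*,k,S_1,S_2$ of the previous proof, but without standardizing the $X_i$.
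Thus $A(\theta)=\log \int_0^1 e^{\theta y}dy$, the function $A^*$ is finite and continuous on $(0,1)$, and
$$
\logLRmn\ =\ mA^*(S_1/m)+kA^*(S_2/k)-nA^*(\overline{X}).
$$
For $a \in (0,1)$, symmetry and $A(-1/a) \leq \log a$ give $A^*(1-a)=A^*(a) \geq -1-\log a$. Hence the first two terms
sum to at least $E_1+E_2-n$, where
$$
E_1\ :=\ -m\log \max_{i\leq m}X_i \qquad \mbox{and} \qquad E_2\ :=\ -k\log \max_{i>m}(1-X_i)
$$
are independent Exp(1) variables. The event $F:=\{E_1>n,\,E_2>n\}$ has probability $e^{-2n}$. On $F$ one has $X_i<\frac{1}{2}$
for $i\leq m$ and $X_i>\frac{1}{2}$ for $i>m$, so $\overline{X} \in [\frac{1}{2n},1-\frac{1}{2n}]$.
Let $B \geq 0$ be the maximum of $nA^*$ on this interval. Then on $F$
$$
\logLRmn\ \geq\ (E_1-n)+(E_2-n)-B.
$$
Given $F$, the variables $E_1-n$ and $E_2-n$ are again independent Exp(1). Therefore
$$
\Pr\bigl(\logLRmn>t\bigr)\ \geq\ e^{-2n}(1+t+B)\,e^{-t-B} \qquad \mbox{for } t>0,
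$$
and the claim follows with $t=x^2/2$ and $c_n=e^{-2n-B}$. \hfill $\Box$

\subsection*{References}

\begin{description}
\item Bakirov, N.K. and Sz\'{e}kely, G.J. (2005). Student's $t$-test for Gaussian scale mixtures.
{\sl Zap. Nauchn. Sem. POMI} {\bf 328}, 5--19.
\item Barndorff-Nielsen, O.E. (1986). Inference on full or partial parameters based on the
standardized signed log likelihood ratio. {\sl Biometrika} {\bf 73}, 307--322.
\item Chardon, H., Pathak, R. and Zhivotovskiy, N. (2026). Beyond modern asymptotics for log-likelihood ratios in
logistic regression. arXiv:2608.02507.
\item Davis, L. and Walther, G. (2026). An optimal false discovery rate controlling procedure for changepoint detection.
arXiv:2608.00219.
\item Polzehl, J. and Spokoiny, V. (2006). Propagation-separation approach for local likelihood estimation.
{\sl Probab. Theory Related Fields} {\bf 135}, 335--362.
\item Rivera, C. and Walther, G. (2013). Optimal detection of a jump in the intensity of a Poisson
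process or in a density with likelihood ratio statistics. {\sl Scand. J. Stat.} {\bf 40}, 752--769.
\item Sz\'{e}kely, G.J. (2006). Student's $t$-test for scale mixture errors.
{\sl IMS Lecture Notes Monogr. Ser.} {\bf 49}, 9--15.
\item Walther, G. (2022). Tail bounds for empirically standardized sums. arXiv:2109.06371, version of March 2022.
\item Walther, G. and Perry, A. (2020). Calibrating the scan statistic: finite sample performance vs. asymptotics.
arXiv:2008.06136.
\item Wilks, S.S. (1938). The large-sample distribution of the likelihood ratio for testing composite hypotheses.
{\sl Ann. Math. Statist.} {\bf 9}, 60--62.
\end{description}

\end{document}
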